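# Exact Asymptotics for Least Squares after the Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the behavior of least squares when its regressors are selected by one or several lassos on the same sample, and their number may be proportional to the sample size. This covers the post-lasso and the post-double-selection estimator of a treatment effect. We first derive the exact conditional law of a Gaussian design given the lasso fits. It yields a closed-form finite-sample conditional law for the post-lasso and a root-$n$ accurate formula for post-double-selection, for any nonsingular design covariance and without sparsity. For uncorrelated regressors we then obtain explicit limits in the proportional regime. Finally, we show that in this regime post-double-selection is inconsistent even in a randomized experiment: it shrinks every nonzero treatment effect towards zero.

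## 1 Introduction

In this paper we study the common practice of using the lasso (Tibshirani, 1996) to choose regressors and then refitting by least squares. Specifically, we ask what the refit converges to when the selected model is not small relative to the sample. For the lasso itself this question was answered by Bayati and Montanari (2012). To our knowledge it has remained open for the refit.

With one outcome, the refit is called the post-lasso. Belloni and Chernozhukov (2013) show that in sparse models it converges at least as fast as the lasso. Meinshausen (2007) and Hastie et al. (2020) interpolate between the two estimators, and Chzhen et al. (2019) and Liu (2026) give inequalities comparing refits with the lasso. Tibshirani (2015) and Mikkelsen and Hansen (2018) study the degrees of freedom of the refit. These results do not determine its limiting risk or distribution.

For a treatment effect, Belloni et al. (2014) refit on the union of the controls selected for the outcome and for the treatment. Their post-double-selection estimator is asymptotically normal when, roughly, $s\log p=o(\sqrt n)$, where $s$ of the $p$ controls matter. Wüthrich and Zhu (2023) show that under-selection can cause substantial bias in finite samples.

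Exact asymptotics are available for the lasso (Bayati and Montanari, 2012; Miolane and Montanari, 2021; Celentano et al., 2023). The closest work is that of Celentano and Montanari (2021), who characterize two penalized regressions jointly and thereby find and correct the bias of estimators built from their residuals. Refitting adds a further difficulty: it inverts the Gram matrix of columns that were chosen by a discontinuous function of those same columns. Nakanishi-Ohno et al. (2016) treat a single refit in a compression problem by the non-rigorous replica method.

We resolve this difficulty by conditioning on the lasso coefficients, residuals and scores, which are the ingredients of the debiased lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014). What remains of the design is Gaussian up to an explicit determinant weight, so the refit can be computed by Wishart calculus. The change of variables behind this step is known for fixed designs (Zhou, 2014; Tian Harris et al., 2016; Ewald and Schneider, 2020), and conditioning a Gaussian matrix on linear observations is familiar from message passing (Bolthausen, 2014). Our contribution is the law of the refit, its limit, and the resulting bias.

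Section 2 introduces the model and estimators. Section 3 gives the finite-sample theory and Section 4 the limits. Section 5 treats randomized experiments, and Section 6 concludes. Proofs are in Appendices A and B.

Regarding notation, a subscript $S$ selects columns of the matrices $X$ and $W$, and rows of $p\times K$ matrices. We write $\preceq$ for the positive semidefinite order, $\mathcal W_m(\nu,\Sigma)$ for the Wishart law, $\phi$ for the standard normal density, and $\mathbb E[Z;A]$ for $\mathbb E[Z1_A]$. Convergence in $W_2$ means weak convergence together with convergence of second moments. Constants $c,C>0$ may change from line to line.

## 2 The Linear Model and the Refitted Lasso

Consider $K$ regressions with a common $n\times p$ design,
$$Y=XB+E,\qquad Y=(y_1,\dots,y_K).$$

**Assumption 1.** The rows of $X$ are i.i.d. $N(0,\Sigma)$. The rows of $E$ are i.i.d. $N(0,\Omega)$ and independent of $X$. Both $\Sigma$ and $\Omega$ are positive definite.

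The coefficient matrix $B$ is deterministic and unrestricted. For deterministic $\lambda_a\in(0,\infty]$, let
$$\hat b_a=\arg\min_b\Big\{\frac1{2n}\|y_a-Xb\|_2^2+\lambda_a\|b\|_1\Big\},\qquad a=1,\dots,K,$$
where $\lambda_a=\infty$ means $\hat b_a=0$. The solutions are almost surely unique (Tibshirani, 2013). Let $S_a$ be the support of $\hat b_a$, and put $S=\bigcup_aS_a$, $m=|S|$ and $\hat B=(\hat b_1,\dots,\hat b_K)$. Define
$$R=Y-X\hat B,\qquad H=X'R/n,\qquad \Gamma=R'R/n,\qquad \Delta=B-\hat B.$$
The refit and its residual covariance are
$$\tilde B_S=(X_S'X_S)^{-1}X_S'Y,\qquad \tilde B_{S^c}=0,\qquad \hat\Psi=(Y-X\tilde B)'(Y-X\tilde B)/n.$$

**Example 1 (Post-lasso).** For $K=1$ we write $\beta,\hat\beta,\tilde\beta$ for $B,\hat B,\tilde B$. Convex combinations of $\hat\beta$ and $\tilde\beta$ form the relaxed lasso of Hastie et al. (2020).

**Example 2 (Post-double-selection).** Let
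$$y=\alpha d+X\beta+u,\qquad d=X\gamma+v,$$
with independent Gaussian errors of variances $\sigma_u^2$ and $\sigma_v^2$. This is the case $K=2$ with
$$Y=(y,d),\qquad B=(\beta+\alpha\gamma,\ \gamma),\qquad \Omega=\begin{pmatrix}\sigma_u^2+\alpha^2\sigma_v^2&\alpha\sigma_v^2\\ \alpha\sigma_v^2&\sigma_v^2\end{pmatrix}.$$
By the Frisch–Waugh theorem, the coefficient of $d$ in the regression of $y$ on $(d,X_S)$ is $\hat\alpha=\hat\Psi_{12}/\hat\Psi_{22}$.

## 3 Finite-Sample Law of the Refit

In this section we condition on $\mathcal F=\sigma(\hat B,R,H)$, which determines $S$. When $R$ has full rank, let the $n-K$ columns of $O=O(R)$ be an orthonormal basis of the orthogonal complement of its column space. With $W=O'X$,
$$X=R\Gamma^{-1}H'+OW,\qquad X'X=W'W+nH\Gamma^{-1}H'. \tag{1}$$
Define
$$\bar\Sigma=(\Sigma^{-1}+\Delta\Omega^{-1}\Delta')^{-1},$$
and let $\mathbb P_0$ be the law of an $(n-K)\times p$ matrix with i.i.d. $N(0,\bar\Sigma)$ rows.

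**Theorem 1.** *Let Assumption 1 hold.*

*(i) Almost surely on $\{m\le n-K\}$, $R$ has full rank, and the law of $W$ given $\mathcal F$ has a density with respect to $\mathbb P_0$ proportional to*
$$L(W)=\prod_{a=1}^K\det\big(W_{S_a}'W_{S_a}+nH_{S_a}\Gamma^{-1}H_{S_a}'\big).$$

*(ii) For each $\varepsilon>0$ there is $C=C(K,\varepsilon)$ such that, for $n\ge C$ and on $\{m\le(1-\varepsilon)n\}$,*
$$\mathbb P(W\in A\mid\mathcal F)\le C\,\mathbb P_0(A)^{1/2}\quad\text{for all Borel sets }A.$$

Empty determinants equal one. Part (ii) says that the determinant weight cannot turn a rare event into a likely one.

Let $\bar\Sigma_S$ be the $S\times S$ block of $\bar\Sigma$, and define the $\mathcal F$-measurable matrices
$$Q=H_S'\bar\Sigma_S^{-1}H_S,\qquad \Psi_n=\Gamma\Big(\Gamma+\frac{n}{n-m}Q\Big)^{-1}\Gamma.$$

**Theorem 2.** *Let Assumption 1 hold.*

*(i) Let $K=1$. Given $\mathcal F$, on $\{1\le m\le n-1\}$, the pair $(\tilde\beta_S-\hat\beta_S,\hat\Psi)$ is distributed as*
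$$\left(\frac{n\Gamma}{\Gamma V_1+nQ}\Big[\bar\Sigma_S^{-1}H_S+\sqrt{Q/V_2}\;\bar\Sigma_S^{-1/2}(I-ee')z\Big],\ \ \frac{\Gamma^2V_1}{\Gamma V_1+nQ}\right). \tag{2}$$
*Here $e=\bar\Sigma_S^{-1/2}H_S/\sqrt Q$, and $z\sim N(0,I_m)$, $V_2\sim\chi^2_{n-m+3}$ and $V_1$ are independent. The law of $V_1$ is the mixture of $\chi^2_{n-m+2}$ and $\chi^2_{n-m}$ with weights proportional to $(n-m)\Gamma$ and $nQ$.*

*(ii) For any $K$ and $\varepsilon>0$ there are $c,C$, depending only on $(K,\varepsilon)$, such that the following holds. For $n\ge C$ and $1\le x<\sqrt n$, on $\{m\le(1-\varepsilon)n\}$,*
$$\mathbb P\Big(\big(1-\tfrac x{\sqrt n}\big)\Psi_n\preceq\hat\Psi\preceq\big(1+\tfrac x{\sqrt n}\big)\Psi_n\ \Big|\ \mathcal F\Big)\ge1-Ce^{-cx^2}.$$

**Corollary 1.** *In Example 2, on the event in Theorem 2(ii),*
$$\Big|\hat\alpha-\frac{\Psi_{n,12}}{\Psi_{n,22}}\Big|\le\frac{x}{\sqrt n-x}\,\frac{\sqrt{\det\Psi_n}}{\Psi_{n,22}}.$$

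**Remark 1.** The constants do not depend on $p$, $B$, $\Sigma$, $\Omega$ or the penalties. In particular, no sparsity or compatibility condition is needed. Since $\Psi_n$ involves unknown parameters, it describes the estimator and is not a feasible correction.

## 4 Exact Asymptotics via the Debiased Lasso

Theorem 2 expresses the refit through the lasso coefficients and scores. Both are functions of the debiased lasso, whose entries are approximately Gaussian. We now use this to compute limits.

### 4.1 Assumptions

**Assumption 2.** $K$ and $\Omega$ are fixed, and:

(i) $\Sigma=I_p$ and $p/n\to\delta\in(0,\infty)$;

(ii) the empirical law of the rows of $\sqrt nB$ converges in $W_2$ to the law of a vector $\Theta\in\mathbb R^K$;

(iii) $\lambda_a=\ell_a/\sqrt n$ with fixed $\ell_a\in(0,\infty]$, not all infinite, and $\mathbb P(\Theta_a\ne0)>0$ whenever $\ell_a<\infty$.

This is the setting of Bayati and Montanari (2012), with several outcomes. Signal and noise have comparable variances, and $p$ may exceed $n$.

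Let $\eta(\xi;t)$ be soft thresholding, with coordinates $\operatorname{sign}(\xi_a)(|\xi_a|-t_a)_+$. Let $\xi=\Theta+G$, where $G\sim N(0,T)$ is independent of $\Theta$, and abbreviate $\eta=\eta(\xi;t)$. The matrix $T$ and thresholds $t_a$ solve
$$T=\Omega+\delta\,\mathbb E(\Theta-\eta)(\Theta-\eta)',\qquad \zeta_a:=1-\delta\,\mathbb P(|\xi_a|>t_a),\qquad t_a\zeta_a=\ell_a. \tag{3}$$
For $\ell_a<\infty$, the pair $(T_{aa},t_a)$ is the one determined by Proposition 1.3 and Corollary 1.7 of Bayati and Montanari (2012), and $\zeta_a\in(0,1)$. For $\ell_a=\infty$ we have $t_a=\infty$ and $\zeta_a=1$. Lemma B.2 shows that (3) then determines the rest of $T$. Put $D=\operatorname{diag}(\zeta_1,\dots,\zeta_K)$.

### 4.2 Residual covariance and treatment effect

Let $\mathcal S=\{|\xi_a|>t_a\text{ for some }a\}$ be the limiting selection event, and let $\kappa=\delta\,\mathbb P(\mathcal S)$. Define
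$$\Omega_*=\Omega+\delta\,\mathbb E[\Theta\Theta';\mathcal S^c],\qquad \Upsilon=\delta\,\mathbb E[\Theta G';\mathcal S],\qquad \Xi=\delta\,\mathbb E[GG'-T;\mathcal S],$$
$$\Lambda=(DT+\Upsilon)'\,\Omega_*^{-1}(DT+\Upsilon)+\Xi.$$

**Theorem 3.** *Under Assumptions 1 and 2, $m/n\to\kappa$ in probability. If $\kappa<1$, then $\Lambda$ is positive definite and*
$$\hat\Psi\overset p\to\Psi:=(1-\kappa)\,DT\Lambda^{-1}TD.$$
*In particular, the post-double-selection estimator converges in probability to $\Psi_{12}/\Psi_{22}$.*

The condition $\kappa<1$ holds automatically when only one penalty is finite. If $\kappa>1$, more than $n$ regressors are selected with probability tending to one, and the refit is undefined.

**Remark 2.** The formula separates three effects. The matrix $\Omega_*-\Omega$ is due to omitted variables. The matrix $\Upsilon$ arises because a regressor is more likely to be selected when its noise reinforces its signal, and $\Xi$ because selection favors large noise. Setting $\Upsilon=\Xi=0$ gives $(1-\kappa)\Omega_*$, the limit for a model chosen independently of the sample. Hence $\Upsilon$ and $\Xi$ measure the effect of using the data twice.

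### 4.3 Distribution and risk of the post-lasso

For $K=1$, write $T=\tau^2$ and drop the index $a$. Set
$$w=\zeta\tau^2/\Lambda,\qquad \omega=(\zeta\tau^2+\Upsilon-\Omega_*)/\Omega_*.$$

**Theorem 4.** *Let Assumptions 1 and 2 hold with $K=1$. Then $0<w<1$. The empirical law of $\sqrt n(\beta_j,\hat\beta_j,\tilde\beta_j)$, $j\le p$, converges in $W_2$, in probability, to the law of $(\Theta,\eta,\tilde\Theta)$, where*
$$\tilde\Theta=1_{\mathcal S}\Big[\eta+w(\xi-\eta)+w\omega(\Theta-\eta)+\tau\sqrt{w(1-w)}\,\tilde G\Big]$$
*and $\tilde G\sim N(0,1)$ is independent of $(\Theta,G)$. Consequently, for every $\theta\in[0,1]$,*
$$\|\theta\tilde\beta+(1-\theta)\hat\beta-\beta\|_2^2\overset p\to\delta\,\mathbb E\big(\theta\tilde\Theta+(1-\theta)\eta-\Theta\big)^2.$$

With an orthogonal design, refitting turns soft thresholding into hard thresholding. Theorem 4 shows that this fails for a Gaussian design, even though its columns are uncorrelated. In particular, the refit adds a noise component that is absent from the debiased lasso.

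## 5 Analysis of the Bias in a Randomized Experiment

We return to Example 2 with $\gamma=0$, so the treatment is independent of the controls. Take $\ell_2=\infty$. This also covers any $\lambda_2\ge(1+\varepsilon)\sigma_v\sqrt{2\log p/n}$ with fixed $\varepsilon>0$, since a union bound then shows that $S_2$ is empty with probability tending to one. Write
$$\tau^2=T_{11},\qquad h=\zeta_1\tau^2+\Upsilon_{11},\qquad s^2=\sigma_u^2+\delta\,\mathbb E[\Theta_1^2;\mathcal S^c].$$

**Corollary 2.** *Let Assumptions 1 and 2 hold in Example 2, with $\gamma=0$ and $\ell_2=\infty$. Then*
$$\hat\alpha\overset p\to\rho\,\alpha,\qquad \rho=\frac{\zeta_1\tau^2h}{h^2+\Xi_{11}s^2}\in(0,1).$$
*If $\alpha\ne0$, the coverage of the usual least squares confidence interval tends to zero.*

This holds for every $\delta$, every finite $\ell_1$ and every coefficient distribution allowed by Assumption 2. It cannot be omitted variable bias, because regressing $y$ on $d$ alone is unbiased here. Rather, the selected controls fit part of $\alpha d$ by chance.

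**Example 3.** Let $\delta=1$, and let $\Theta_1$ equal $0$ with probability $0.9$ and $\pm2$ otherwise. Choose $\Omega_{11}\approx0.734$ and $\ell_1\approx1.216$, so that $\tau=1$ and $t_1=1.5$. Evaluating the formulas gives $\kappa\approx0.189$, $\Upsilon_{11}\approx0.070$ and $\Xi_{11}\approx0.332$.

The squared estimation error tends to about $0.27$ for the lasso and $0.46$ for the post-lasso. When $\alpha^2\sigma_v^2$ is a small part of $\Omega_{11}$, we get $\rho\approx0.67$, so about a third of the treatment effect is lost.

## 6 Conclusion

We have obtained (i) the conditional law of a Gaussian design given several lasso fits, (ii) finite-sample representations of the refit for any nonsingular design covariance, and (iii) the limits of the post-lasso, the relaxed lasso and post-double-selection in the proportional regime.

All results assume independent Gaussian observations and deterministic penalties, and the explicit limits further assume uncorrelated regressors. Correlated designs and a central limit theorem for $\hat\alpha$ are natural next steps.

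## Appendix A: Proofs for Section 3

### A.1 Preliminary results

**Lemma A.1.** *Let $A\sim\mathcal W_m(\nu,I)$ with $\nu\ge m$, partitioned with a leading block of size $r$.*

*(i) $A_{11\cdot2}=A_{11}-A_{12}A_{22}^{-1}A_{21}$ has law $\mathcal W_r(\nu-m+r,I)$ and is independent of $(A_{21},A_{22})$.*

*(ii) $\det A$ is distributed as a product of independent $\chi^2_{\nu-i}$ variables, $0\le i<m$.*

*(iii) For a unit vector $e$, $A^{-1}e$ is distributed as $V_1^{-1}[e+(I-ee')z/\sqrt{V_2}]$, with independent $V_1\sim\chi^2_{\nu-m+1}$, $V_2\sim\chi^2_{\nu-m+2}$ and $z\sim N(0,I_m)$.*

*Proof.* Parts (i) and (ii) are standard (Muirhead, 1982, Section 3.2). For (iii), rotate $e$ to the first basis vector and take $r=1$. Then $A^{-1}e$ has blocks $1/A_{11\cdot2}$ and $-A_{22}^{-1}A_{21}/A_{11\cdot2}$. Given $A_{22}$, the vector $A_{22}^{-1}A_{21}$ is $N(0,A_{22}^{-1})$. By (i), $x'A_{22}^{-1}x$ is distributed as $\|x\|_2^2/V_2$ for each $x$. So this vector has the characteristic function of a standard normal vector divided by $\sqrt{V_2}$. ∎

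**Lemma A.2.** *Fix sets $S_a$ and vectors $c_a$. Consider the pairs $(X,R)$, with $R=(r_1,\dots,r_K)$, such that $R$ and all $X_{S_a}$ have full column rank and $X_{S_a}'r_a=c_a$ for all $a$. On this set,*
$$\prod_a\det(X_{S_a}'X_{S_a})^{-1/2}\,dX\prod_a\mathrm{vol}(dr_a)=\det(R'R)^{-p/2}\,dR\,dU^\circ\,dW.$$
*Here $\mathrm{vol}$ is Lebesgue measure on the affine space $\{r:X_{S_a}'r=c_a\}$, $W=O(R)'X$, and $U^\circ$ collects the entries $U_{ja}$, $j\notin S_a$, of $U=X'R$.*

*Proof.* Let $f$ be continuous with compact support in the open set of full-rank pairs. Consider the image of $f\,dX\,dR$ under $(X,R)\mapsto(X_{S_a}'r_a)_a$. Integrating first over $R$ shows that its density at $(c_a)_a$ is the integral of $f$ against the left side.

For fixed $R$, the linear substitution $X=R(R'R)^{-1}U'+OW$ gives $dX=\det(R'R)^{-p/2}dU\,dW$. So the density is also the integral of $f$ against the right side. Both integrals are continuous in $(c_a)_a$ by dominated convergence, so they agree everywhere. ∎

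**Lemma A.3.** *Suppose $\Gamma$ and $A=W_S'W_S$ are invertible, and let $\hat Q=nH_S'A^{-1}H_S$. Then*
$$\tilde B_S-\hat B_S=nA^{-1}H_S(\Gamma+\hat Q)^{-1}\Gamma,\qquad \hat\Psi=\Gamma(\Gamma+\hat Q)^{-1}\Gamma.$$

*Proof.* Since $\hat B$ is supported on $S$, the normal equations read $X_S'X_S(\tilde B_S-\hat B_S)=nH_S$. By (1), $X_S'X_S=A+nH_S\Gamma^{-1}H_S'$, and substitution verifies the first formula. The second follows from $\hat\Psi=\Gamma-H_S'(\tilde B_S-\hat B_S)$. ∎

### A.2 Proofs of the main results

**Proof of Theorem 1.** (i) Fix supports $S_a$ with $|\bigcup_aS_a|\le n-K$ and sign vectors $s_a$, and put $c_a=n\lambda_as_a$. Almost surely each $X_{S_a}$ has full column rank. Then $y_a$ has a unique decomposition
$$y_a=X_{S_a}b_a+r_a,\qquad X_{S_a}'r_a=c_a,$$
and $dy_a=\det(X_{S_a}'X_{S_a})^{1/2}\,db_a\,\mathrm{vol}(dr_a)$.

Each $r_a$ ranges over an affine space of dimension at least $K$. The $r_a$ can therefore be chosen linearly independent, so the polynomial $\det R'R$ vanishes only on a null set. Lemma A.2 now gives
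$$dX\,dY=\prod_a\det(X_{S_a}'X_{S_a})\,\det(R'R)^{-p/2}\,db\,dR\,dU^\circ\,dW. \tag{4}$$

By the Karush–Kuhn–Tucker conditions, the lassos have these supports and signs exactly when $\operatorname{sign}(b_a)=s_a$ and $|U_{ja}|\le n\lambda_a$ for all $a$ and $j\notin S_a$. This condition does not involve $W$. When it holds, $b_a$ is the nonzero part of $\hat b_a$, and $(b,R,U^\circ)$ is equivalent to $(\hat B,R,H)$.

The density of $(X,Y)$ is proportional to
$$\exp\big\{-\tfrac12\operatorname{tr}(X\Sigma^{-1}X')-\tfrac12\operatorname{tr}(E\Omega^{-1}E')\big\},\qquad E=R-X\Delta.$$
The projections of $X$ and $E$ on the column space of $R$ are functions of $(b,R,U^\circ)$, while $O'X=W$ and $O'E=-W\Delta$. So the density depends on $W$ only through the factor $\exp\{-\frac12\operatorname{tr}(W\bar\Sigma^{-1}W')\}$. By (1), the product of determinants in (4) is $L(W)$. There are finitely many patterns of supports and signs, so (i) follows.

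(ii) Work under $\mathbb P_0$, and let $L_a$ be the $a$th factor of $L$. After whitening and a rotation, $L_a$ is a constant times
$$\det\big(A+\operatorname{diag}(\Pi,0)\big)=\det A_{22}\,\det(A_{11\cdot2}+\Pi).$$
Here $A\sim\mathcal W_{|S_a|}(n-K,I)$, and $\Pi\succeq0$ has size $r\le K$. The two factors are independent by Lemma A.1(i).

Let $q$ be an integer with $|q|\le2K$. For large $k$ we have $\mathbb E(\chi^2_k/k)^q\le e^{C/k}$. The first factor is a product of at most $n$ independent chi-squares, each with at least $\varepsilon n-K$ degrees of freedom. After division by its mean, it therefore has a bounded $q$th moment.

Let $k$ be the degrees of freedom of $A_{11\cdot2}$ and put $J=A_{11\cdot2}/k$. The second factor, divided by $\det(kI+\Pi)$, lies between $(1+\operatorname{tr}J^{-1})^{-r}$ and $(1+\operatorname{tr}J)^r$. The diagonal entries of $J$ and $J^{-1}$ are normalized chi-squares and inverse chi-squares, so this ratio also has a bounded $q$th moment.

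We may thus rescale each $L_a$ so that $\mathbb E_0L_a^{2K}\le C$ and $\mathbb E_0L_a^{-K}\le C$. Hölder's inequality gives $\mathbb E_0L^2\le C$ and $\mathbb E_0L^{-1}\le C$, and Jensen's inequality gives $\mathbb E_0L\ge1/C$. Applying Cauchy–Schwarz to $\mathbb E_0[L;A]/\mathbb E_0L$ proves (ii). ∎

**Proof of Theorem 2.** (i) Under $\mathbb P_0$, $A=W_S'W_S\sim\mathcal W_m(n-1,\bar\Sigma_S)$, and
$$L=\det A\cdot(1+\hat Q/\Gamma).$$
Weighting the Wishart density by $\det A$ raises its degrees of freedom to $n+1$. The entries of $H_S$ are $\pm\lambda_1$, so $Q>0$. Under the weighted law, Lemma A.1(iii) gives
$$A^{-1}H_S=V_1^{-1}\Big[\bar\Sigma_S^{-1}H_S+\sqrt{Q/V_2}\,\bar\Sigma_S^{-1/2}(I-ee')z\Big],\qquad \hat Q=nQ/V_1,$$
with $V_1\sim\chi^2_{n-m+2}$ and $V_2\sim\chi^2_{n-m+3}$.

The remaining weight $1+nQ/(\Gamma V_1)$ changes only the law of $V_1$. Chi-square densities satisfy $f_{k+2}(x)/x=f_k(x)/k$, so that law becomes the stated mixture. Lemma A.3 now gives (2).

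(ii) Let $r=\operatorname{rank}Q$. If $r=0$, then $\hat\Psi=\Gamma=\Psi_n$. Otherwise write $\bar\Sigma_S^{-1/2}H_S=O_1F$, where $O_1$ has $r$ orthonormal columns and $F'F=Q$. By Lemma A.1(i), under $\mathbb P_0$,
$$\hat Q=nF'V^{-1}F,\qquad V\sim\mathcal W_r(n-K-m+r,I).$$
Bernstein's inequality, applied to each entry, shows that $\|V/(n-m)-I\|_{\rm op}\le x/\sqrt n$ outside an event of $\mathbb P_0$-probability at most $Ce^{-cx^2}$. Theorem 1(ii) transfers this bound to the conditional law.

When the norm bound holds, $\Gamma+\hat Q$ lies between the multiples $(1\pm x/\sqrt n)^{-1}$ of $\Gamma+nQ/(n-m)$. Invert and apply Lemma A.3. ∎

**Proof of Corollary 1.** Let $g=(1,-\Psi_{n,12}/\Psi_{n,22})'$ and $e_2=(0,1)'$. The difference to be bounded is $g'\hat\Psi e_2/\hat\Psi_{22}$. Since $g'\Psi_ne_2=0$,
$$|g'\hat\Psi e_2|\le\frac x{\sqrt n}\sqrt{g'\Psi_ng\;\Psi_{n,22}}=\frac x{\sqrt n}\sqrt{\det\Psi_n}.$$
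Finally, $\hat\Psi_{22}\ge(1-x/\sqrt n)\Psi_{n,22}$. ∎

## Appendix B: Proofs for Sections 4 and 5

### B.1 Preliminary results

Assumptions 1 and 2 hold throughout. We need two published results on approximate message passing. Let $\bar X=X/\sqrt n$, $U^0=0$ and $Z^0=Y$, and iterate
$$\xi^k=U^k+\bar X'Z^k,\qquad U^{k+1}=\eta(\xi^k;t^k),\qquad Z^{k+1}=Y-\bar XU^{k+1}+Z^kF^{k+1}.$$
Here $\eta$ acts on rows, and $F^{k+1}$ is diagonal with entries $n^{-1}\#\{j:|\xi^k_{ja}|>t^k_a\}$. The thresholds are $t_a^k=t_a(T^k_{aa}/T_{aa})^{1/2}$, where $T^0=\Omega+\delta\,\mathbb E\Theta\Theta'$ and
$$T^{k+1}=\Omega+\delta\,\mathbb E(\Theta-\eta^k)(\Theta-\eta^k)',\qquad \eta^k=\eta(\Theta+G^k;t^k),$$
with $G^k\sim N(0,T^k)$ independent of $\Theta$. Write $\|\cdot\|_n$ for the Frobenius norm divided by $\sqrt n$.

**Lemma B.1.** *The following hold almost surely.*

*(i) For fixed $k$, the empirical law of the rows of $(\sqrt nB,\xi^k)$ converges in $W_2$ to that of $(\Theta,\Theta+G^k)$, and $(Z^k)'Z^k/n\to T^k$.*

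*(ii) $T^k_{aa}\to T_{aa}$ as $k\to\infty$, and $\lim_k\limsup_n\|U^k-\sqrt n\hat B\|_n=0$.*

Part (i) is Theorem 1 of Tan and Venkataramanan (2023), which builds on Javanmard and Montanari (2013). We apply it with $g_k(u,y)=y-u$ and zero initialization, noting that $T^0\succ0$. Part (ii) is Proposition 1.3 and Theorem 1.8 of Bayati and Montanari (2012), applied to each column with $\ell_a<\infty$. It is trivial for the other columns.

Define the debiased lasso $\hat\xi=\sqrt n(\hat B+HD^{-1})$.

**Lemma B.2.** *Given its diagonal, equation (3) has a unique solution $T$. Almost surely $\Gamma\to DTD$, and the empirical law of the rows of $(\sqrt nB,\hat\xi)$ converges in $W_2$ to that of $(\Theta,\xi)$.*

*Proof.* By Lemma B.1, $\lim_k\lim_nF^k=I-D$, whose norm is less than one. Moreover,
$$Z^k-RD^{-1}=\bar X(\sqrt n\hat B-U^k)+(Z^{k-1}-RD^{-1})F^k+RD^{-1}(F^k-I+D).$$
Both $\|\bar X\|_{\rm op}$ and $\|R\|_n\le\|Y\|_n$ are almost surely bounded. Hence the finite numbers $\epsilon_k=\limsup_n\|Z^k-RD^{-1}\|_n$ satisfy $\epsilon_k\le(1-c)\epsilon_{k-1}+o(1)$ for large $k$. It follows that $\epsilon_k\to0$.

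Together with Lemma B.1(i), this shows that $T^k$ is a Cauchy sequence and that $D^{-1}\Gamma D^{-1}$ tends to its limit $T$. By continuity, $T$ solves (3). Since
$$\xi^k-\hat\xi=U^k-\sqrt n\hat B+\bar X'(Z^k-RD^{-1}),$$
the $W_2$ convergence follows by letting $n\to\infty$ and then $k\to\infty$.

For uniqueness, fix the diagonal and let $a\ne b$. The $(a,b)$ entry of the right side of (3) depends only on $T_{ab}$. By Gaussian integration by parts, its derivative is $\delta\,\mathbb P(|\xi_a|>t_a,|\xi_b|>t_b)\le1-\zeta_a<1$. ∎

**Lemma B.3.** *Let $\psi=\xi-\eta$, $M=\delta\,\mathbb E[\psi\psi';\mathcal S]$ and $N=\delta\,\mathbb E[(\Theta-\eta)\psi';\mathcal S]$. Then*
$$\Omega_*+N=DT+\Upsilon,\qquad \Lambda=(1-\kappa)T+M+N'\Omega_*^{-1}N.$$

*Proof.* Put $\Delta_*=\Theta-\eta=\psi-G$, which equals $\Theta$ on $\mathcal S^c$. By (3), $\Omega_*=T-\delta\,\mathbb E[\Delta_*\Delta_*';\mathcal S]$. Therefore
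$$\Omega_*+N=T+\delta\,\mathbb E[\Delta_*G';\mathcal S].$$
Stein's identity gives $\delta\,\mathbb E\Delta_*G'=-(I-D)T$. Since $\mathbb E\Theta G'=0$, we also have $\delta\,\mathbb E[\Delta_*G';\mathcal S^c]=-\Upsilon$. This proves the first identity.

Next, expanding $G=\psi-\Delta_*$ gives
$$\Xi+\kappa T=M-N-N'+T-\Omega_*.$$
Substituting this in $\Lambda=\Omega_*+N+N'+N'\Omega_*^{-1}N+\Xi$ proves the second. ∎

### B.2 Proofs of the main results

**Proof of Theorem 3.** Since $t_a\zeta_a=\ell_a$, the Karush–Kuhn–Tucker conditions give the exact identities
$$\sqrt n\hat B=\eta(\hat\xi;t),\qquad \sqrt nH=\big(\hat\xi-\eta(\hat\xi;t)\big)D.$$
In particular, $j\in S$ exactly when $|\hat\xi_{ja}|>t_a$ for some $a$.

The boundary of $\mathcal S$ has probability zero, because $T\succeq\Omega\succ0$. Convergence in $W_2$ extends to almost surely continuous test functions of at most quadratic growth. Lemma B.2 therefore gives
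$$m/n\to\kappa,\qquad H_S'H_S\to DMD,\qquad \Delta_S'H_S\to ND,\qquad \Omega+B_{S^c}'B_{S^c}\to\Omega_*.$$
For $\Sigma=I$ we have $\bar\Sigma=I-\Delta(\Omega+\Delta'\Delta)^{-1}\Delta'$. As $\Delta_{S^c}=B_{S^c}$, the Woodbury identity yields
$$\bar\Sigma_S^{-1}=I+\Delta_S(\Omega+B_{S^c}'B_{S^c})^{-1}\Delta_S'. \tag{5}$$
By Lemma B.3,
$$Q\to D(M+N'\Omega_*^{-1}N)D=D\big(\Lambda-(1-\kappa)T\big)D. \tag{6}$$
If $\kappa<1$, the same lemma shows that $\Lambda\succ0$. Then $\Gamma+nQ/(n-m)\to D\Lambda D/(1-\kappa)$, so $\Psi_n\to\Psi$. Apply Theorem 2(ii) with $\varepsilon=(1-\kappa)/2$ and $x=n^{1/4}$. ∎

**Proof of Theorem 4.** Here $1-\kappa=\zeta$ and $M=\kappa t^2>0$. Lemma B.3 gives $\Lambda>\zeta\tau^2$, so $0<w<1$. It also gives $\omega=N/\Omega_*$.

Use representation (2), extending $z$ to $p$ standard normal coordinates independent of $\mathcal F$. Both $V_1/n$ and $V_2/n$ tend to $\zeta$ in probability. By (6),
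$$\frac{n\Gamma}{\Gamma V_1+nQ}\overset p\to\frac w\zeta,\qquad \frac{nQ}{V_2}\overset p\to\zeta(\Lambda-\zeta\tau^2)=\frac{\zeta^2\tau^2(1-w)}w.$$
By (5),
$$\sqrt n\,\bar\Sigma_S^{-1}H_S=\zeta\big(\hat\xi-\eta(\hat\xi;t)\big)_S+\big(\zeta\omega+o_p(1)\big)\sqrt n\,\Delta_S.$$
Also by (5), the matrix $\bar\Sigma_S^{-1/2}(I-ee')-I$ has rank at most two and norm $O_p(1)$. Its product with $z$ therefore has Euclidean norm $O_p(1)$.

Hence, up to an error that is $o_p(1)$ in $\|\cdot\|_n$, the vector $\sqrt n\tilde\beta$ is obtained by evaluating the formula for $\tilde\Theta$ at $(\sqrt n\beta_j,\hat\xi_j,z_j)$. By Lemma B.2 and the law of large numbers conditional on $\mathcal F$, the empirical law of these triples converges in $W_2$ to that of $(\Theta,\xi,\tilde G)$. The formula is almost surely continuous and has linear growth, which proves the distributional claim. The risk limit follows from convergence of second moments. ∎

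**Proof of Corollary 2.** Write $\zeta=\zeta_1=1-\kappa$, $t=t_1$ and $e_1=(1,0)'$. We have $\Theta_2=0$, and $\mathcal S$ depends only on $(\Theta_1,G_1)$. The vector $G-Te_1G_1/\tau^2$ is independent of that pair, so
$$\Upsilon=\Upsilon_{11}\,e_1e_1'T/\tau^2,\qquad \Xi=\Xi_{11}\,Te_1e_1'T/\tau^4.$$
With $J=\operatorname{diag}(h/(\zeta\tau^2),1)$, Theorem 3 gives
$$\zeta\,\Psi^{-1}=J\Omega_*^{-1}J+\frac{\Xi_{11}}{(\zeta\tau^2)^2}\,e_1e_1'.$$
The first row of $\Omega_*^{-1}$ is $(1,-\alpha)/s^2$. Therefore
$$\Psi_{12}/\Psi_{22}=-(\Psi^{-1})_{12}/(\Psi^{-1})_{11}=\rho\alpha.$$
The denominator of $\rho$ is positive because $\Psi\succ0$.

To bound $\rho$, let $\phi_\mp=\phi((t\mp\Theta_1)/\tau)$. Integrating over $G_1$ gives
$$\Upsilon_{11}=\delta\tau\,\mathbb E[\Theta_1(\phi_--\phi_+)]\ge0,\qquad \mu:=\Xi_{11}+\Upsilon_{11}=\delta t\tau\,\mathbb E[\phi_-+\phi_+]>0,$$
and $N_{11}=\kappa t^2-\mu$. Thus $h>0$ and $\rho>0$. Next,
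$$s^2-\Upsilon_{11}=\sigma_u^2+\delta\,\mathbb E[\Theta_1\xi_1;|\xi_1|\le t]\ge\sigma_u^2,$$
because truncation to a symmetric interval preserves the sign of a normal mean.

Lemma B.3 gives $h=s^2+\alpha^2\sigma_v^2+\kappa t^2-\mu$. So the denominator of $\rho$ exceeds its numerator by
$$\Upsilon_{11}h+\Xi_{11}s^2=\Upsilon_{11}(\alpha^2\sigma_v^2+\kappa t^2)+\mu(s^2-\Upsilon_{11})>0.$$
Hence $\rho<1$.

Finally, the usual squared standard error equals $\det\hat\Psi/\{(n-m-1)\hat\Psi_{22}^2\}=O_p(1/n)$. The confidence interval therefore shrinks to $\rho\alpha$, which differs from $\alpha$ when $\alpha\neq0$. ∎
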